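# Stable fixed points of quartic tensor field theories in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the real infrared-stable fixed points of the quartic $O(N_1)\times\dots\times O(N_r)$ model in the $\epsilon$ expansion, for every rank and all sizes. A stable one-loop fixed point exists if and only if the largest size $n$ and the product $m$ of the others satisfy $n\ge 5m+2+2\sqrt{6(m-1)(m+2)}$. It is then the chiral $O(n)\times O(m)$ fixed point. In particular, no real stable fixed point has a tetrahedral coupling, at any loop order, in short or long range. Unitary groups behave differently: $U(N)^r$ has a stable fixed point at large $N$ exactly when $r$ is odd, and $U(N)^3$ has one exactly when $N\ge28$.

## 1 Introduction

A scalar field with three indices and symmetry $O(N_1)\times O(N_2)\times O(N_3)$ has five quartic couplings: a double-trace, three pillows and a tetrahedron. The tetrahedron is responsible for the melonic large-$N$ limit. The melonic fixed points of this model have complex couplings, both in short range [3] and in long range [4], and one would like to know whether this can be avoided.

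The problem is studied in chapter 4 of Harribey's thesis [1], which is based on work with Benedetti and Gurau [2]. No real stable fixed point with non-zero tetrahedral coupling was found there, either by computer algebra for $2\le N_i\le50$ or in vector-like and matrix-like limits. Two questions were left open: whether this absence can be proved in general, and whether real stable fixed points with tensor symmetry appear in higher rank.

Jepsen and Oz [5] later determined the real fixed points of $O(N)^r$ for $r\le5$, found a large-$N$ family in every rank, and observed that these points generally have relevant deformations. Herzog, Jepsen, Osborn and Oz [6] studied the sizes at which fixed points collide. The large-$N$ fixed points of $O(N)^3$ recently obtained by Flodgren and Toriumi [7] are all saddles. To our knowledge, no result covers all sizes, even in rank 3. Direct elimination is unpromising: the collision polynomial of the trifundamental model has 85,807 terms [6].

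In this paper we answer both questions without solving the fixed point equations. We use the gradient flow [8], Michel's uniqueness theorem [9], and the bound and two-coupling analysis of Rychkov and Stergiou [10]. To these we add a criterion by which one invariant with a small one-loop square destabilizes every real fixed point. A combinatorial argument then shows that a suitable pillow or tetrahedron always exists, unless one index dominates the others.

In section 2 we set up the multi-scalar model and prove the criterion. In section 3 we obtain the classification. In section 4 we treat higher loops, the long-range model and the generic trajectory. Section 5 deals with unitary groups, and we conclude in section 6. Index contractions and the color-symmetric $O(N)^3$ model are in the appendices.

## 2 The multi-scalar model

### 2.1 Beta functions and stability

We consider $\mathcal N\ge5$ real fields with action
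$$
\int d^dx\,\Big[\tfrac12\phi_a(-\partial^2)^\zeta\phi_a+\tfrac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d\Big].
$$
The short-range model has $\zeta=1$ and $d=4-\epsilon$. The long-range model has $d<4$ and $\zeta=(d+\epsilon)/4$. In the normalization of [1], both have the leading-order beta function
$$
\beta=-\epsilon g+g\vee g,\qquad (x\vee y)_{abcd}=\tfrac12\big(x_{abef}y_{efcd}+y_{abef}x_{efcd}\big)+2\text{ terms}, \tag{1}
$$
where the two further terms are the crossed channels.

For a group $G\subset O(\mathcal N)$, let $\mathcal A_G$ be the space of real, symmetric, $G$-invariant four-tensors, with scalar product $\langle x,y\rangle=x_{abcd}y_{abcd}$. The form $\langle x\vee y,z\rangle$ is totally symmetric, so (1) is a gradient flow.

We set $g=\epsilon c$. A *fixed point* is a real solution of $c\vee c=c$. Its critical exponents, in units of $\epsilon$, are the eigenvalues on $\mathcal A_G$ of
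$$
H_cx=2c\vee x-x,\qquad h_c(x,y)=\langle x,H_cy\rangle .
$$
Note that $H_cc=c$. We denote the smallest exponent by $\omega_{\min}$ and call $c$ *stable* if $\omega_{\min}\ge0$. Marginal directions are thus allowed.

**Lemma 1** (Michel [9], see also [10]). *There is at most one stable fixed point in $\mathcal A_G$.*

*Proof.* Let $c,c'$ be stable and $x=c-c'$. Expanding gives $h_c(x,x)=\|c\|^2-\|c'\|^2=-h_{c'}(x,x)$. Both forms are non-negative, so both values vanish and $H_cx=0$. The fixed point equation for $c'=c-x$ then reads $x\vee x=0$. But
$$
(x\vee x)_{aabb}=x_{aaef}x_{bbef}+2\|x\|^2, \tag{2}
$$
hence $x=0$. ∎

### 2.2 A criterion for instability

Let $S_{abcd}=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$. We call $y$ traceless if $y_{abee}=0$. For such $y$,
$$
\|S\|^2=3\mathcal N(\mathcal N+2),\qquad S\vee S=(\mathcal N+8)S,\qquad S\vee y=6y .
$$
For any coupling $x$ we write $x=\kappa_xS+x_0$ with $x_0\perp S$, and we define $y*y'=(y\vee y')_0$. If $x$ is invariant under an irreducible group, then $x_0$ is traceless. For two such tensors,
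$$
x_0*x_0'=(x\vee x')_0-6\kappa_xx_0'-6\kappa_{x'}x_0 . \tag{3}
$$
Finally, for traceless $y\ne0$ we define
$$
\theta(y)=\frac{\|y*y\|}{\rho_0\|y\|^2},\qquad \rho_0^2=\frac{8(\mathcal N-4)}{\mathcal N(\mathcal N+2)},\qquad q_0=\frac{\mathcal N-4}{\mathcal N+8}.
$$

**Proposition 2.** *Let $G$ be any subgroup of $O(\mathcal N)$, irreducible or not, and let $y\in\mathcal A_G$ be traceless and non-zero. Every fixed point in $\mathcal A_G$ satisfies:*

*(a) $\omega_{\min}\le-q_0(1-\theta^2)$, if $y*y$ is proportional to $y$ and $\theta=\theta(y)<1$;*

*(b) $\omega_{\min}\le-q_0(1-2\theta)$, if $\theta=\theta(y)<1/2$.*

*Statement (b) also holds for a finite family of such tensors, with $\theta=\|\sum_j y_j*y_j\|/(\rho_0\sum_j\|y_j\|^2)$.*

*Proof.* Write $c=aS+w$ with $w\perp S$, and set
$$
q=1-12a,\qquad W=\tfrac12\mathcal N(\mathcal N+2)\,a\,\big(1-(\mathcal N+8)a\big).
$$
We first bound $w$, as in [10]. The matrix $Z_{ab}=c_{abee}$ has trace $\mathcal N(\mathcal N+2)a$. By (2), $\mathrm{tr}Z=\mathrm{tr}Z^2+2\|c\|^2$. Using $\mathrm{tr}Z^2\ge(\mathrm{tr}Z)^2/\mathcal N$ we obtain $\|w\|^2\le W$. Hence $0\le a\le1/(\mathcal N+8)$ and $q\ge q_0$. Moreover,
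$$
q^2-\rho_0^2W=\big(1-2(\mathcal N+2)a\big)^2 , \tag{4}
$$
so that $\|w\|^2\le W\le q^2/\rho_0^2$.

Next we evaluate $h=h_c$. From $S\vee y=6y$ we get
$$
h(y,y)=2\langle w,y*y\rangle-q\|y\|^2 . \tag{5}
$$
Statement (b) follows by summing (5) over the family and applying the Cauchy–Schwarz inequality.

For (a), normalize $\|y\|=1$ and write $y*y=\rho y$ and $\xi=\langle w,y\rangle$. If $W=0$, then (5) gives $h(y,y)=-q$ and we are done. Otherwise, use $H_cc=c$ together with $h(y,S)=12\xi$ and $h(S,S)=\big(2(\mathcal N+8)a-1\big)\|S\|^2$. This gives
$$
h(y,w)=q\xi,\qquad h(w,S)=12W,\qquad h(w,w)=\|w\|^2-12aW\le qW .
$$
The vector $x=y-\xi w/W$ lies in $\mathcal A_G$ and has $\|x\|^2\le1-\xi^2/W\le1$. It satisfies
$$
h(x,x)\le2\rho\xi-q-\frac{q\xi^2}{W}\le\frac{\rho^2W}{q}-q\le-q(1-\theta^2)<0 .
$$
Its Rayleigh quotient is therefore at most $-q_0(1-\theta^2)$. ∎

The next lemma treats the opposite case $\theta\ge1$. Its first part is the known solution of two-coupling models [10, 6].

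**Lemma 3.** *Suppose that $v_0\neq0$ is traceless, that $v\vee v-\alpha v$ is proportional to $S$, and that $\mu=\alpha-12\kappa_v>0$. If $\theta=\theta(v_0)\ge1$, set*
$$
\eta=\sqrt{1-\theta^{-2}},\qquad q=\frac{\mathcal N-4}{\mathcal N+2+6\eta},\qquad p=\frac q\mu,\qquad a=\frac{1-q}{12}.
$$
*Then $c=aS+pv_0$ is a fixed point, with exponents $1$ and $q\eta$ in the plane of $S$ and $v$. Any traceless $x$ with $v\vee x=\lambda x$ is an eigenvector of $H_c$ with exponent $p(2\lambda-\alpha)$.*

*Proof.* We have $v_0*v_0=\mu v_0$, so the fixed point equations are $q=p\mu$ and $W=p^2\|v_0\|^2$. The first holds by definition. The second follows from (4), because $2(\mathcal N+2)a-1=q\eta$. The exponents follow from
$$
H_cS=q\eta\,S+12c,\qquad H_cx=\big(-q+2p(\lambda-6\kappa_v)\big)x .\qquad ∎
$$

## 3 The multifundamental model

### 3.1 Invariants and main result

Let $G=O(N_1)\times\dots\times O(N_r)$, with $r\ge2$, $N_1\ge\dots\ge N_r\ge2$ and $\mathcal N=\prod_iN_i\ge5$. For a set $I$ of colors, write $N_I=\prod_{i\in I}N_i$.

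In a quartic invariant, the indices of each color are paired in one of three ways. An invariant thus corresponds to a partition of the colors into at most three blocks. We normalize it as the sum over the six ways of assigning the three pairings to the blocks, empty blocks included. One block gives $2S$, two blocks give a *pillow* $P$, and three blocks give a *tetrahedron* $T$.

We define
$$
\begin{aligned}
n_+(m)&=5m+2+2\sqrt{6(m-1)(m+2)},\\
R&=m^2+n^2-10mn-4(m+n)+52,\\
k&=mn(m+n+4)-10(m+n)-4 .
\end{aligned}
$$
The function $n_+$ is the threshold of the bifundamental model [11, 10]. It is increasing, and $n_+(m)>9m$ for $m\ge2$.

**Theorem 4.** *Let $n=N_1$ and $m=N_2\cdots N_r$.*

*(i) If $n\ge n_+(m)$, there is exactly one stable fixed point in $\mathcal A_G$. It is the chiral fixed point of $O(n)\times O(m)$, a combination of $S$ and of the pillow separating color 1 from the others. The pillow coupling is*
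$$
p=\frac{\mathcal N-4}{2(k+6\sqrt R)}>0,
$$
*and the exponents are:*

| exponent | multiplicity |
|---|---|
| $1$ | $1$ |
| $2p\sqrt R$ | $1$ |
| $2p(n-m+6)$ | $(3^{r-2}-1)/2$ |
| $2p(n-m-6)$ | $3^{r-2}-1$ |

*(ii) If $n<n_+(m)$, there is no stable fixed point in $\mathcal A_G$, nor in $\mathcal A_{G'}$ for any subgroup $G'\subset G$.*

Hence a stable fixed point never has a tetrahedral coupling, and $O(N)^r$ has no stable fixed point for any $N\ge2$ and $r\ge3$. As an example, $O(n)\times O(2)\times O(2)$ has one exactly for $n\ge43$.

### 3.2 Pillow directions

Consider a bipartition of the colors with sizes $2\le m\le n$, and let $s=m+n$ and $\Delta=(m-1)(m+2)(n-1)(n+2)$. Appendix A gives
$$
P\vee P=2(s+4)P+12S,\qquad \kappa_P=\frac{2(s+1)}{\mathcal N+2},\qquad \|P_0\|^2=\frac{6\mathcal N\Delta}{\mathcal N+2}. \tag{6}
$$
By (3), $P_0*P_0=\frac{2k}{\mathcal N+2}P_0$. Therefore, in agreement with [10],
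$$
\theta(P_0)^2=\frac{k^2}{12(\mathcal N-4)\Delta}=1+\frac{(\mathcal N+2)^2R}{12(\mathcal N-4)\Delta}. \tag{7}
$$

**Lemma 5.** *If $n<n_+(m)$, then $\theta(P_0)<1$.*

*Proof.* As a polynomial in $n$, $R$ has the roots $n_+(m)$ and $n_-(m)=10m+4-n_+(m)$. We only need $n>n_-(m)$. For $m\ge3$ this holds because $R=52-8m-8m^2<0$ at $n=m$. For $m=2$ we have $n\ge3>12-4\sqrt6=n_-(2)$. ∎

### 3.3 Tetrahedral directions

Pillows alone do not settle the problem: in $O(N)^3$ with $N\ge11$, each of them has $\theta>1$.

Consider a partition into three blocks of sizes $M_1,M_2,M_3$. Let $\sigma=M_1+M_2+M_3$, and let $P_i$ be the pillow separating block $i$ from the other two. Appendix A gives
$$
T\vee T=2\sum_i(M_i+2)P_i,\qquad \kappa_T=\frac{2\sigma}{\mathcal N+2},\qquad \|T_0\|^2=6\mathcal N\Big(\mathcal N+2+\sigma-\frac{2\sigma^2}{\mathcal N+2}\Big). \tag{8}
$$

**Lemma 6.** *If $\mathcal N>9M_i^2$ for $i=1,2,3$, then $\theta(T_0)\le\dfrac{3\sigma}{8\sqrt{\mathcal N}}<\dfrac38$.*

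*Proof.* The hypothesis gives $\sigma<\sqrt{\mathcal N}$. Multiplying the inequalities for two blocks gives $M_l>9$ for the third. Thus every $M_i\ge10$ and $\mathcal N\ge1000$. It follows that $\|T_0\|^2\ge6\mathcal N^2$, and that
$$
\|P_i\|^2=6\mathcal N\big(\mathcal N+M_i+\mathcal N/M_i+3\big)\le6\,(1.06\,\mathcal N)^2 .
$$
Since $M_i+2\le1.2M_i$, equations (3) and (8) give
$$
\frac{\|T_0*T_0\|}{\|T_0\|^2}\le\frac{\|T\vee T\|}{\|T_0\|^2}+\frac{12\kappa_T}{\|T_0\|}\le\frac{\sigma}{\sqrt6\,\mathcal N}\Big(2.544+\frac{24}{\mathcal N}\Big)\le1.05\,\frac\sigma{\mathcal N}.
$$
Finally, $\rho_0\ge2.8/\sqrt{\mathcal N}$ for $\mathcal N\ge1000$. ∎

For $O(N)^3$ with $N\ge10$, Proposition 2(b) gives $\omega_{\min}\le-q_0\big(1-\frac{9}{4\sqrt N}\big)$ at every real fixed point. At large $N$, one quartic operator is therefore asymptotically at least as relevant as in the free theory.

### 3.4 Proof of Theorem 4

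**No dominant color.** Assume $N_1<n_+(\mathcal N/N_1)$. By monotonicity, $N_j<n_+(\mathcal N/N_j)$ for every color $j$. Call a non-empty proper set $I$ of colors *small* if $N_{I^c}\ge n_+(N_I)$. Then $\{j\}^c$ is never small.

If some bipartition has no small side, Lemma 5 and Proposition 2(a) apply to its pillow.

Otherwise every bipartition has a small side, and in particular every $\{j\}$ is small. Take a small set $I$ that is maximal for inclusion, and a color $j\notin I$. The set $L=(I\cup\{j\})^c$ is non-empty, since $I\ne\{j\}^c$. By maximality $I\cup\{j\}$ is not small, so $L$ is. The three blocks $I$, $\{j\}$, $L$ are thus all small, and their sizes obey $\mathcal N/M_i\ge n_+(M_i)>9M_i$. Lemma 6 and Proposition 2(b) apply to their tetrahedron.

In both cases the test tensor is invariant under every subgroup of $G$. This proves (ii).

**One dominant color.** Assume $n\ge n_+(m)$, so that $R\ge0$ and $k>0$. By (6) and (7), Lemma 3 applies to $v=P$ with $\eta=(\mathcal N+2)\sqrt R/k$. It gives the fixed point, the value of $p$ and the first two exponents.

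For the other directions, write $a=(\alpha,i)$, $b=(\beta,j)$, and so on, with Greek indices in $\mathbb R^n$. Every element of $\mathcal A_G$ has the unique form
$$
x[A]=\delta_{\alpha\beta}\delta_{\gamma\delta}A_{ij,kl}+\delta_{\alpha\gamma}\delta_{\beta\delta}A_{ik,jl}+\delta_{\alpha\delta}\delta_{\beta\gamma}A_{il,jk}.
$$
Here $A$ is invariant under $O(N_2)\times\dots\times O(N_r)$, and is symmetric in each pair and under exchange of the pairs.

Both traces of $A$ are proportional to $\delta_{ij}$. They can be removed by subtracting multiples of $\delta_{ij}\delta_{kl}$ and $\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$, which correspond to $S$ and $P$; the determinant of this linear system is $(m-1)(m+2)\neq0$. The traceless remainder splits into parts satisfying
$$
A_{ik,jl}+A_{il,jk}=\ell\,A_{ij,kl},\qquad \ell\in\{2,-1\}.
$$
For these, appendix A gives
$$
P\vee x[A]=(2n+2+4\ell)\,x[A]. \tag{9}
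$$
By Lemma 3, the corresponding exponents are $2p(n-m-2+4\ell)$. They are positive because $n>9m$. The fixed point is thus stable, and it is the only stable one by Lemma 1.

It remains to count. The products of pairings of the last $r-1$ colors carry a representation of $S_3$ with character $(3^{r-1},1,0)$. It contains $(3^{r-2}+1)/2$ trivial and $3^{r-2}$ two-dimensional representations. Each contributes one tensor $A$, with $\ell=2$ and $\ell=-1$ respectively. One of each kind is a pure trace, which leaves the stated multiplicities. ∎

For $m=2$, the stability of the chiral fixed point under $O(n)$-invariant perturbations was studied in [12].

### 3.5 The color-symmetric model

The $O(N)^3$ model of [3, 4] identifies the three pillow couplings. Its symmetry group is larger than $G$, so Theorem 4 does not cover it: a fixed point might be unstable only in directions that break the color symmetry. Appendix B shows that this does not happen.

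**Proposition 7.** *For every $N\ge2$, the three-coupling model with symmetry $O(N)^3\rtimes S_3$ has no stable fixed point.*

## 4 Beyond one loop

### 4.1 Short-range and long-range models

Fix the sizes, and truncate the short-range or long-range beta function at any loop order. We use only two properties. The truncated function is an $O(\mathcal N)$-equivariant polynomial in $g$. It has the form
$$
\beta=-\epsilon g+\big(1+O(\epsilon)\big)\,g\vee g+O(g^3),
$$
with coefficients that stay bounded as $\epsilon\to0$. A zero of $\beta$ is called stable if no eigenvalue of $\partial\beta/\partial g$ has a negative real part.

**Theorem 8.** *There exist $\delta,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the real zeros $g\in\mathcal A_G$ with $\|g\|<\delta$ have the following properties.*

*(i) If $n<n_+(m)$, none is stable. The same holds for the model of Proposition 7.*

*(ii) If $n\ge n_+(m)$, every stable zero is exactly $O(n)\times O(m)$ invariant. If $n>n_+(m)$, there is exactly one.*

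*Proof.* By (2), $\|g\vee g\|\ge6\|g\|^2/\|S\|$. For small $\delta$ and $\epsilon$, every zero therefore obeys $\|g\|\le C\epsilon$. The function $F_\epsilon(c)=\beta(\epsilon c)/\epsilon^2$ converges to $c\vee c-c$ in $C^1$ on bounded sets. As $\epsilon\to0$, any sequence of stable zeros of $F_\epsilon$ thus has a subsequence converging to a stable one-loop fixed point. This proves (i).

In case (ii), the stable zeros converge to the chiral point. Write $c=c_\parallel+c_\perp$, with $c_\parallel$ in the plane of $S$ and $P$. By equivariance, $F_\epsilon$ preserves this plane. The transverse equation then reads $Bc_\perp=0$, where $B$ is the average of $\partial_\perp F_{\epsilon,\perp}$ along the segment from $c_\parallel$ to $c$. The matrix $B$ converges to the transverse block of $H_c$, which is positive definite. Hence $c_\perp=0$.

If $R>0$, all the exponents are strictly positive, and the implicit function theorem gives existence and uniqueness. ∎

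The theorem concerns $\epsilon\to0$ at fixed sizes. It does not conflict with the melonic fixed points of [3, 4], which are complex and are obtained by sending $N\to\infty$ first.

### 4.2 Generic trajectories

**Corollary 9.** *In case (ii) of Theorem 4, and in the model of Proposition 7, almost every one-loop trajectory reaches, after a finite infrared time, a potential that is unbounded from below.*

*Proof.* The infrared flow is $\dot c=c-c\vee c$. By (2), $a=\kappa_c$ obeys $\dot a\le a-(\mathcal N+2)a^2$, so it is bounded from above. Now $a$ is proportional to the average of the potential over the unit sphere. On non-negative potentials this average is a norm.

A trajectory whose potential stays non-negative is therefore bounded. Being a bounded trajectory of a polynomial gradient flow, it converges to a fixed point, by Łojasiewicz's theorem (see [10, section 4]).

Every fixed point has a strictly repulsive direction. By the center-stable manifold theorem [13, Theorem III.7], it has a neighborhood in which the points that never leave lie on a submanifold of positive codimension. Countably many such neighborhoods cover the fixed points. The convergent trajectories lie in countably many preimages of these submanifolds under the flow, and so form a set of measure zero. ∎

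This runaway is the usual perturbative signal of a fluctuation-induced first-order transition.

## 5 The $U(N)^r$ model

We now take a complex tensor with symmetry $U(N)^r$, where $N,r\ge2$. We set $M=N^r$, so that $\mathcal N=2M$.

An invariant coupling is determined by its components with two indices of each charge, viewed as an operator on $\mathbb C^M\otimes\mathbb C^M$. Let $\tau_I$ exchange the two factors in the colors of $I$. The invariants are $Q_I=Q_{I^c}=\tau_I+\tau_{I^c}$, with $Q_\emptyset=S$, and there is no tetrahedron. Appendix A gives
$$
\begin{aligned}
Q_I\vee Q_J&=2Q_{I\triangle J}+2\sum_{I'\in\{I,I^c\}}\ \sum_{J'\in\{J,J^c\}}N^{r-|I'\cup J'|}\,Q_{I'\cap J'},\\
\langle Q_I,Q_J\rangle&=12M\big(N^{|I\triangle J|}+N^{r-|I\triangle J|}\big).
\end{aligned} \tag{10}
$$

**Theorem 10.** *(i) For even $r$ there is no stable fixed point.*

*(ii) For odd $r$ and large enough $N$ there is one. All its exponents tend to $1$, and all its couplings with $|I|=(r-1)/2$ are non-zero.*

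*(iii) For $r=3$, a stable fixed point exists if and only if $N\ge28$.*

*Proof.* (i) Take $v=Q_I$ with $|I|=r/2$. From (10),
$$
v\vee v=4\sqrt M\,v+6S,\qquad \kappa_v=\frac{2\sqrt M}{M+1},\qquad \|v_0\|^2=\frac{12M(M-1)^2}{M+1}.
$$
Hence
$$
\theta(v_0)^2=\frac{M(M-5)^2}{3(M-2)(M-1)^2}\le\frac23\qquad\text{for }M\ge4,
$$
and Proposition 2(a) applies.

(ii) Use the basis $e_I=Q_I/(2N^{r-|I|})$ with $|I|<r/2$. In $e_I\vee e_J$, the term $(I',J')=(I,J)$ of (10) gives exactly $e_{I\cap J}$. The other terms give basis elements multiplied by powers of $N$, with the following exponents:

- $2|J|-r$ for $(I,J^c)$, and $2|I|-r$ for $(I^c,J)$;
- $2|I\cap J|-r$ or $2(|I|+|J|-r)$ for $(I^c,J^c)$, according to whether $|I\cup J|$ is smaller or larger than $r/2$;
- at most $|I|+|J|-r$ for $Q_{I\triangle J}$.

All these exponents are negative, so the limiting product is $e_I\vee e_J=e_{I\cap J}$.

For $|L|<r/2$, let $\chi_L(e_I)=1$ if $L\subset I$, and $0$ otherwise. These linear forms are multiplicative and form a triangular system. They identify the limiting algebra with $\mathbb R^{2^{r-1}}$, equipped with the componentwise product. Its unit is a fixed point with $H=1$, and has coefficient $1$ on every maximal $e_I$. The implicit function theorem in $1/N$ concludes.

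(iii) Let $v=Q_1+Q_2+Q_3$. Equation (10) gives
$$
Q_1\vee Q_1=2(N^2+N)Q_1+6S,\qquad Q_1\vee Q_2=4Q_3+2N(Q_1+Q_2+S).
$$
In the notation of Lemma 3,
$$
\alpha=2(N+1)(N+4),\qquad \kappa_v=\frac{3N(N+1)}{M+1},\qquad \|v_0\|^2=\frac{36M(N-1)^2(N+1)^4}{M+1}.
$$
Therefore
$$
\theta(v_0)^2=\frac{\big[(N+4)(N^3+1)-18N\big]^2}{36(N^2-1)^2(N^3-2)}=1+\frac{(N^2-N+1)^2\,D(N)}{36(N^2-1)^2(N^3-2)},
$$
with $D(N)=N^4-26N^3-39N^2+40N+88$.

For $2\le N\le27$ we have $D<0$, and Proposition 2(a) applies. For $N\ge28$ we have $D>0$ and $\mu>0$, and Lemma 3 gives a fixed point that is stable in the plane of $S$ and $v$. The remaining directions $Q_i-Q_j$ are traceless, with $\lambda=2(N^2+2N-2)$. Their exponent is $2p(N^2-N-8)>0$. ∎

The limiting algebra in (ii) is the unitary analogue of the vectorial flow diagonalized in [5]. Collisions of fixed points in the rank-3 unitary model were studied in [6]. Part (iii) shows which collision governs stability, and excludes all other candidates below it.

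## 6 Conclusions

We have classified the real stable fixed points of the orthogonal tensor models in every rank and for all sizes. When one index is large enough, the stable fixed point has the enhanced symmetry $O(n)\times O(m)$. Otherwise there is none, and breaking the symmetry further cannot produce one. The complex couplings used in [1] are thus necessary for a stable perturbative fixed point with a tetrahedral interaction.

In odd rank and at large $N$, the comparison with $U(N)^r$ identifies the cause: a stable fixed point exists when the symmetry forbids the tetrahedra.

All the results are perturbative, and they do not exclude new fixed points at $\epsilon$ of order one. We have not treated groups that mix orthogonal, unitary and symplectic factors, nor color-symmetric models of rank larger than three. Proposition 2 applies to these as well, once a suitable invariant is found.

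## Appendix A: Index contractions

**Orthogonal groups.** View a four-tensor as an operator from the pair $(cd)$ to the pair $(ab)$. On a block of size $M_i$, the three pairings act as the identity, the exchange $\tau_i$ and the contraction $K_i$. They obey
$$
\tau_i^2=1,\qquad \tau_iK_i=K_i\tau_i=K_i,\qquad K_i^2=M_iK_i,\qquad \mathrm{tr}\,K_i=\mathrm{tr}\,\tau_i=M_i,\qquad \mathrm{tr}\,1=M_i^2 .
$$
A scalar product is the trace of an operator product. To obtain $x\vee y$, multiply the operators and replace each monomial by half of the corresponding six-term invariant.

For two blocks of sizes $m$ and $n$, we have $P=K_m(1+\tau_n)+K_n(1+\tau_m)+\tau_m+\tau_n$. Its square is
$$
P^2=(2m+4)K_m(1+\tau_n)+(2n+4)K_n(1+\tau_m)+8K_mK_n+2(1+\tau_m\tau_n).
$$
Together with $\langle P,S\rangle=6\mathcal N(s+1)$ and $\|P\|^2=6\mathcal N(\mathcal N+s+3)$, this gives (6).

For three blocks, let $\{i,j,l\}=\{1,2,3\}$. We have $T=\sum_iK_i(\tau_j+\tau_l)$, and
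$$
T^2=2\sum_iM_iK_i(1+\tau_j\tau_l)+4\sum_iK_jK_l(1+\tau_i).
$$
Together with $\langle T,S\rangle=6\mathcal N\sigma$ and $\|T\|^2=6\mathcal N(\mathcal N+\sigma+2)$, this gives (8). The same rules yield
$$
\begin{aligned}
T\vee P_i&=2(M_i+1)T+2(M_j+M_l)P_i+4(P_j+P_l)+4S,\\
P_i\vee P_j&=4T+2(M_j+1)P_i+2(M_i+1)P_j+4P_l+4M_lS,\\
\langle T,P_i\rangle&=6\mathcal N\big[2+(M_i+1)(M_j+M_l)\big],\\
\langle P_i,P_j\rangle&=6\mathcal N\big[(M_i+1)(M_j+1)+2M_l\big].
\end{aligned} \tag{11}
$$
These agree with the beta functions and the metric of [1, chapter 4].

**Proof of (9).** As an operator, $x[A]=K_nA^s+A^t+\tau_nA^u$, where $A^s,A^t,A^u$ have entries $A_{ij,kl}$, $A_{ik,jl}$, $A_{il,jk}$. Tracelessness means that $K_m$ annihilates all three. Moreover,
$$
\tau_mA^s=A^s,\qquad \tau_mA^t=A^u,\qquad A^t+A^u=\ell A^s .
$$
Hence
$$
P\,x[A]=(2n+2\ell+2)K_nA^s+2(A^u+\tau_nA^t).
$$
Summing over the three channels sends $K_nA^s$ to $x[A]$, and $A^u+\tau_nA^t$ to $\ell\,x[A]$. This gives (9).

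**Unitary groups.** In a complex basis, let $X_{ab}^{cd}$ denote the components of $x$ with two indices of each charge. Then $\langle x,y\rangle=6\,\mathrm{tr}(XY)$, and $x\vee x$ has components
$$
X_{ab}^{ef}X_{ef}^{cd}+2X_{ae}^{cf}X_{bf}^{de}+2X_{ae}^{df}X_{bf}^{ce}.
$$
The first term is the operator product, and $Q_IQ_J=2Q_{I\triangle J}$. In the second term, a color gives a loop when neither factor exchanges it, and gives an exchange when both do. The pair $(\tau_I,\tau_J)$ thus produces $N^{r-|I\cup J|}\tau_{I\cap J}$. The third term completes this to $Q_{I\cap J}$. With $\mathrm{tr}\,\tau_I=MN^{r-|I|}$, we obtain (10).

## Appendix B: Proof of Proposition 7

The couplings are $S$, $T$ and $\Sigma=P_1+P_2+P_3$. Set $e=N^3+2$, $b=N^2+N+1$ and $(x,y)=\langle x,y\rangle/(6N^3)$. From appendix A, $\kappa_T=6N/e$, $\kappa_\Sigma=6b/e$, and
$$
(T_0,T_0)=\frac{(e-3N)(e+6N)}e,\qquad (T_0,\Sigma_0)=\frac{6b(e-3N)}e,
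$$
$$
(\Sigma_0,\Sigma_0)=3(N^3+3N^2+9N+5)-\frac{18b^2}e .
$$
Let $z=T_0*T_0=2(N+2)\Sigma_0-12\kappa_TT_0$. The condition $\theta(T_0)<1/2$ of Proposition 2(b) reads
$$
\frac{(z,z)}{(T_0,T_0)^2}<\frac{12(N^3-4)}{e}. \tag{12}
$$
Since $(N+2)b\ge3N(1+6N/e)$, we have $(N+2)(T_0,\Sigma_0)\ge3\kappa_T(T_0,T_0)$. It follows that
$$
(z,z)\le4(N+2)^2(\Sigma_0,\Sigma_0). \tag{13}
$$

**The case $N\ge5$.** Here $(T_0,T_0)\ge e$. By (13), it suffices that
$$
(N+2)^2(N^3+3N^2+9N+5)<(N^3-4)(N^3+2).
$$
At $N=5$ this is $12250<15367$. After division by $N^6$, the left side decreases with $N$ and the right side increases.

**The case $N=4$.** We have $(T_0,T_0)=810/11$ and $(\Sigma_0,\Sigma_0)=3726/11$. By (13), the left side of (12) is below $9$, while the right side is $120/11$.

**The case $N=3$.** The three scalar products are $940/29$, $1560/29$ and $4440/29$, and $z=10\Sigma_0-\frac{216}{29}T_0$. The left side of (12) is below $8.7$, while the right side is $276/29>9.5$.

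**The case $N=2$.** Here (12) fails, and we use two test tensors. Equations (3), (6), (8) and (11) give
$$
T_0*T_0=8\Sigma_0-\tfrac{72}5T_0,\qquad T_0*\Sigma_0=\tfrac{44}5\Sigma_0-\tfrac{36}5T_0,\qquad \Sigma_0*\Sigma_0=\tfrac85\Sigma_0+24T_0 .
$$
For $y_1=14T_0-9\Sigma_0$ and $y_2=\sqrt{65}\,T_0$ we find $y_1*y_1+y_2*y_2=0$. Proposition 2(b) applies with $\theta=0$. ∎
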